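# Not-so-invisible Dark Matter: LEP monojets and the few-GeV window of not-so-inelastic Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Not-so-inelastic dark matter has a thermal window at masses of a few GeV, which is thought to escape all existing searches and to require a future Z factory. We show that LEP has already tested it. The product of couplings that fixes the relic abundance also fixes the rate of Z decays into a ground state and an excited state, and the prompt decay of the latter produces a monojet. We derive analytic lower bounds on this rate and on the kinematic acceptance. They hold for any perturbative dark gauge coupling, any left-right asymmetry, and dark photon masses between $3m_\chi$ and 60 GeV. For $3\le m_\chi/\text{GeV}\le10$ and relative mass splittings between 0.4 and 1, we predict more than 90 hard, central monojets in the data set in which ALEPH found three. The window is therefore excluded at 95% CL provided that the selection efficiency for these events exceeds 9%. The result also applies to conventional inelastic dark matter.

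## 1 Introduction

In models of inelastic Dark Matter (iDM) [1], the Dark Matter (DM) particle $\chi$ interacts through transitions to a heavier state $\chi^*$. Dalla Valle Garcia, Kahlhoefer, Ovchynnikov and Schwetz [2] observed that the symmetry which forbids diagonal couplings can be dropped. In the resulting not-so-inelastic DM (niDM) model, thermal freeze-out works for mass splittings comparable to the DM mass. For a dark fine-structure constant $\alpha'=0.5$ and a dark photon mass $m_{A'}=3m_\chi$, they found two viable windows with relative splittings of about 0.6–0.9. The one near 400 MeV is within reach of Belle II and NA64. The other, $3\lesssim m_\chi/\text{GeV}\lesssim8$, is too heavy for B factories and partly hidden from direct detection by solar neutrinos.

To our knowledge the second window is still regarded as open. Ref. [3] finds that it evades all probes studied so far, and proposes to cover it with the invisible Z width at FCC-ee. Studies of iDM in this mass range [4, 5] quote the electroweak precision bound on the kinetic mixing, $\epsilon\lesssim0.03$ [6], as the LEP constraint. For a relative splitting of 0.4, the CMS search for displaced muons excludes only $m_{A'}\approx m_Z$ [7].

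Here we make use of the fact that most Z decays into the dark fermions are not invisible. They contain one $\chi^*$, whose decay gives a single jet or lepton pair recoiling against nothing. The ingredients of this signature are known. Exotic Z decays were proposed as a probe of iDM at future Z factories in ref. [8], and ref. [4] notes the parametric link between Z decays and freeze-out. The same topology was used in neutralino searches at LEP [9], and the ALEPH monojet search [10] was applied to hidden-sector cascades in ref. [11]. We also follow the logic of thermal targets as lower bounds on couplings [12].

Our new result is a lower bound on the LEP monojet yield that holds throughout the few-GeV window and exceeds the observed number of events by a factor of at least 30. It is derived analytically. We have not simulated the detector, so we keep the selection efficiency as an explicit parameter and determine how large it has to be.

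Section 2 defines the model and our assumptions. Section 3 treats the production and decay of the excited state, and section 4 derives the bound from the relic abundance. The acceptance is bounded in section 5. We give our results in section 6 and conclude in section 7. Appendices A–C contain the Standard Model (SM) inputs and the integrals.

## 2 The niDM model

The dark sector consists of two Majorana fermions and a dark photon $A'$, whose kinetic mixing with hypercharge is $\epsilon/\cos\theta_w$. We write

$$
\Delta_m=\frac{m_{\chi^*}-m_\chi}{m_\chi},\qquad m_\pm=m_{\chi^*}\pm m_\chi,\qquad \alpha'=\frac{g_\chi^2}{4\pi}.
$$

For the real mass matrix considered in the main text of ref. [2], the interaction is $g_\chi A'_\mu J^\mu$ with, up to signs,

$$
J^\mu=i\sin2\theta\,\bar\chi^*\gamma^\mu\chi+\tfrac12\cos2\theta\left(\bar\chi\gamma^\mu\gamma^5\chi-\bar\chi^*\gamma^\mu\gamma^5\chi^*\right). \tag{2.1}
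$$

The mixing angle depends on the left-right asymmetry $\delta_y\ge0$ of the Majorana masses [2]:

$$
|\cos2\theta|=\frac{\delta_y}{2+\delta_y}\,\frac{\Delta_m}{2+\Delta_m}\le\frac{\Delta_m}{2+\Delta_m}. \tag{2.2}
$$

We use only the inequality, so the iDM limit $\delta_y=0$ is included.

A dark photon of virtuality $s$ decays into dark fermions with width $\Gamma_D=\alpha'\sqrt s\,\rho(s)/3$, where

$$
\rho=\sin^22\theta\,F+\tfrac12\cos^22\theta\,(\beta_\chi^3+\beta_{\chi^*}^3),\qquad
F=\Big(1-\frac{m_-^2}{s}\Big)^{3/2}\Big(1-\frac{m_+^2}{s}\Big)^{1/2}\Big(1+\frac{m_+^2}{2s}\Big). \tag{2.3}
$$

Here $\beta_i^2=1-4m_i^2/s$, and each term vanishes below its threshold. The width into SM states is $\Gamma_{\rm SM}=\alpha\epsilon^2\sqrt s\,\mathcal R(s)/3$, where $\mathcal R$ is the usual $R$ ratio with leptons included.

We consider the region

$$
2.5\ \text{GeV}\le m_\chi\le10\ \text{GeV},\qquad 3m_\chi\le m_{A'}\le60\ \text{GeV},\qquad 0.3\le\Delta_m\le1, \tag{2.4}
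$$

and make the following assumptions, as in ref. [2]:

- The abundance is set by freeze-out in a standard cosmology, with $\chi$ and $\chi^*$ in relative chemical equilibrium at the SM temperature.
- The dark Higgs boson plays no role in freeze-out or in $\chi^*$ decays.
- Rates are calculated at leading order in $\alpha'$.
- The kinetic mixing satisfies $\epsilon\le0.03$, since larger values are already excluded [6].

Our SM inputs are specified in appendix A. They presuppose that $m_{A'}$ is not tuned to a narrow $\Upsilon$ resonance.

## 3 Excited Dark Matter production and decays

Diagonalising the kinetic terms couples the Z boson to $J^\mu$ with strength $g_\chi\epsilon\tan\theta_w\,m_Z^2/(m_Z^2-m_{A'}^2)$ [2, 8]. Therefore

$$
\Gamma(Z\to\chi\chi^*)=\frac{\alpha'\epsilon^2\sin^22\theta\,\tan^2\theta_w\,m_Z}{3}\;\frac{F(m_Z^2)}{(1-m_{A'}^2/m_Z^2)^2}. \tag{3.1}
$$

The last fraction is at least one, even for $\Delta_m$ as large as 2. To see this, let $\mu=m_\chi^2/m_Z^2\le0.0121$ and $a=m_+^2/m_Z^2\le16\mu$. Since $(1-a)(1+a/2)^2\ge1-a^2$,

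$$
F(m_Z^2)\ge(1-6\mu)(1-256\mu^2)\ge(1-9\mu)^2\ge(1-m_{A'}^2/m_Z^2)^2 .
$$

With $\sin^2\theta_w=0.2312$ and $m_Z/\Gamma_Z=36.54$ [13], we obtain

$$
\text{Br}(Z\to\chi\chi^*)\ge3.66\,\alpha'\epsilon^2\sin^22\theta . \tag{3.2}
$$

We ignore Z decays into $\chi^*\chi^*$ and into a dark photon plus a dark Higgs boson, which can only add signal events.

In the region (2.4), the decays $\chi^*\to3\chi$ and $\chi^*\to\chi A'$ are closed. The excited state decays into $\chi$ and a SM system of four-momentum $q$, with spectrum

$$
\frac{d\Gamma_{\chi^*}}{dq^2}=\frac{\alpha\,\alpha'\epsilon^2\sin^22\theta}{12\pi m_{\chi^*}^3}\,(m_-^2-q^2)^{3/2}\,\mathcal R(q^2)\,D(q^2),\qquad
D=\frac{(m_+^2-q^2)^{1/2}(m_+^2+2q^2)}{(m_{A'}^2-q^2)^2}. \tag{3.3}
$$

This is the width for decay into a vector of mass $\sqrt{q^2}$, multiplied by $\sqrt{q^2}\,\Gamma_{\rm SM}/[\pi(m_{A'}^2-q^2)^2]$. For small splittings it reproduces eq. (13) of ref. [4]. Decays into neutrinos are suppressed by $q^4/m_Z^4$ and are negligible.

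We need two properties of this decay. First, $\mathbf q$ is isotropic in the $\chi^*$ rest frame for any polarisation. The reason is that the off-diagonal current is a pure vector, so that no parity-odd correlation between the spin and $\mathbf q$ can arise.

Second, $D$ increases with $q^2$ for $q^2<m_+^2/2$, which covers the physical range. Using $D\ge D(0)$ and $\mathcal R\ge1$ gives

$$
\Gamma_{\chi^*}\ge\frac{\alpha\,\alpha'\epsilon^2\sin^22\theta}{30\pi}\,\frac{m_-^5\,m_+^3}{m_{\chi^*}^3\,m_{A'}^4}. \tag{3.4}
$$

## 4 Relic abundance

We now derive a lower bound on $\alpha'\epsilon^2$ from the condition $\Omega h^2\le0.12$, which implies $m_\chi Y_\infty\le4.4\times10^{-10}$ GeV. The total yield $Y$ of the two states obeys [14]

$$
\frac{dY}{dx}=-\lambda\,(Y^2-Y_{\rm eq}^2),\qquad \lambda=\sqrt{\frac{\pi}{45}}\,M_{\rm Pl}\,m_\chi\,g_*^{1/2}\,\frac{\langle\sigma v\rangle}{x^2}, \tag{4.1}
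$$

with $x=m_\chi/T$ and $M_{\rm Pl}=1.221\times10^{19}$ GeV.

The freeze-out approximation is not needed. In the non-relativistic regime $Y_{\rm eq}$ decreases, so a solution that starts in equilibrium satisfies $Y\ge Y_{\rm eq}$ thereafter. Moreover, $d(1/Y)/dx\le\lambda$. Integrating from $x=20$ gives

$$
\frac1{Y_\infty}\le\frac1{Y_{\rm eq}(20)}+\int_{20}^\infty\lambda\,dx . \tag{4.2}
$$

The left-hand side is at least $2.27\times10^9\,m_\chi/\text{GeV}$. The ground state alone gives $Y_{\rm eq}(20)\ge5.33\times10^{-8}/h_{\rm eff}$. From appendix A we have $h_{\rm eff}\le12.5\,m_\chi/\text{GeV}$ at $x=20$, and $g_*^{1/2}\le9$. Hence

$$
\mathcal J\equiv\int_{20}^\infty\frac{\langle\sigma v\rangle}{x^2}\,dx\ \ge\ 7.0\times10^{-11}\ \text{GeV}^{-2}. \tag{4.3}
$$

Next we bound $\mathcal J$ from above. Inserting the Breit–Wigner cross sections for $\chi\chi$, $\chi\chi^*$ and $\chi^*\chi^*$ annihilation into the thermal average of ref. [14] gives

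$$
\langle\sigma v\rangle=\frac{3T}{\pi^2n_{\rm eq}^2}\int ds\;s\,K_1\!\Big(\frac{\sqrt s}{T}\Big)\,\Gamma_{\rm SM}\,S(s),\qquad
S=\frac1\pi\,\frac{\sqrt s\,\Gamma_D}{(s-m_{A'}^2)^2+\Pi^2}, \tag{4.4}
$$

where $\Pi(s)=\sqrt s\,\Gamma_D(s)+m_{A'}\Gamma_{\rm SM}(m_{A'}^2)$ and $n_{\rm eq}\ge m_\chi^2TK_2(x)/\pi^2$.

Let $E=\sqrt s/m_\chi$. The standard inequalities

$$
K_1(z)\le\sqrt{\frac{\pi}{2z}}\,e^{-z}\Big(1+\frac3{8z}\Big),\qquad K_2(z)\ge\sqrt{\frac{\pi}{2z}}\,e^{-z}\Big(1+\frac{15}{8z}\Big)
$$

imply $K_1(Ex)/K_2(x)^2\le\sqrt{2x/(\pi E)}\,e^{-(E-2)x}$. With $\alpha\mathcal R\le0.06$ from appendix A, we find

$$
\mathcal J\le0.06\,\sqrt2\,\pi^{3/2}\,\frac{\epsilon^2}{m_\chi^2}\int ds\,W(E)\,S(s),\qquad W(E)=E^{5/2}\int_{20}^\infty\frac{dx}{\sqrt x}\,e^{-(E-2)x}. \tag{4.5}
$$

We split the integral at $E=2.9$. The upper part contains the dark photon pole, including resonant co-annihilation near $\Delta_m=1$. Appendix B.2 shows that it contributes less than $2.8\times10^{-12}\ \text{GeV}^{-2}$ for any $\alpha'$.

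In the lower part we drop $\Pi^2$ and use $m_{A'}^2-s\ge m_{A'}^2(9-E^2)/9$. Above the $\chi^*\chi^*$ threshold one has $F\ge(3/4)^{3/2}\beta_{\chi^*}\ge\beta_{\chi^*}^3/2$, so that $\rho\le F+\frac12\cos^22\theta\,\beta_\chi^3$ everywhere. It follows that

$$
\mathcal J\le0.1003\,\frac{\alpha'\epsilon^2}{m_\chi^2}\Big(\frac{3m_\chi}{m_{A'}}\Big)^4I+2.8\times10^{-12}\ \text{GeV}^{-2},\qquad I=\cos^22\theta\,I_{\rm el}+I_{\rm inel}, \tag{4.6}
$$

where

$$
I_{\rm el}=\int_2^{2.9}\!dE\,\frac{E^3\,W\,\beta_\chi^3}{2(9-E^2)^2},\qquad I_{\rm inel}=\int_2^{2.9}\!dE\,\frac{E^3\,W\,F}{(9-E^2)^2}. \tag{4.7}
$$

Combining eqs. (4.3) and (4.6) gives

$$
\alpha'\epsilon^2\ge\frac{6.6\times10^{-10}}{I}\Big(\frac{m_\chi}{\text{GeV}}\Big)^2\Big(\frac{m_{A'}}{3m_\chi}\Big)^4 . \tag{4.8}
$$

The couplings now drop out of eq. (3.2):

$$
\boxed{\ \text{Br}(Z\to\chi\chi^*)\ge b\,\Big(\frac{m_\chi}{\text{GeV}}\Big)^2\Big(\frac{m_{A'}}{3m_\chi}\Big)^4,\qquad b=3.66\,\sin^22\theta\;\frac{6.6\times10^{-10}}{I}.\ } \tag{4.9}
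$$

Appendix B.1 gives $I_{\rm el}\le2.22\times10^{-3}$ and bounds $I_{\rm inel}$. At fixed $s$, the function $F$ decreases with $\Delta_m$, and therefore so does $I_{\rm inel}$. We thus obtain a bound on a whole interval of $\Delta_m$ by evaluating $I_{\rm inel}$ at its lower end and eq. (2.2) at its upper end. Table 1 lists the results.

| $\Delta_m$ | $\cos^22\theta\le$ | $I_{\rm inel}\le$ | $I\le$ | $b\ge$ |
|---|---|---|---|---|
| 0.3–0.4 | 1/36 | $4.01\times10^{-4}$ | $4.7\times10^{-4}$ | $4.9\times10^{-6}$ |
| 0.4–0.6 | 9/169 | $7.14\times10^{-5}$ | $1.9\times10^{-4}$ | $1.2\times10^{-5}$ |
| 0.6–0.8 | 4/49 | $3.7\times10^{-6}$ | $1.9\times10^{-4}$ | $1.1\times10^{-5}$ |
| 0.8–1 | 1/9 | $3.7\times10^{-6}$ | $2.6\times10^{-4}$ | $8.2\times10^{-6}$ |
| 1–2 | 1/4 | 0 | $5.6\times10^{-4}$ | $3.2\times10^{-6}$ |

**Table 1.** Bounds entering eq. (4.9), valid for all $\delta_y$ and $\alpha'$. The last row lies outside the region (2.4) and is not used for the exclusion.

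The branching ratio is large because of eq. (2.2). At large splittings, freeze-out relies on a $p$-wave process with the small coupling $\alpha'\cos^22\theta$, whereas the Z decays through the large coupling $\alpha'\sin^22\theta$.

## 5 Collider searches

### 5.1 Monojets at ALEPH

ALEPH searched for monojets in 82 pb$^{-1}$ of data taken at and near the Z peak, corresponding to almost two million hadronic Z decays [10]. We take $1.9\times10^6$ hadronic decays, or $N_Z=2.7\times10^6$ Z bosons, and set $\sqrt s=m_Z$. A monojet is an event with no energy in the hemisphere opposite to the visible momentum.

Three events were found, all with visible mass above 3 GeV. One is an $e^+e^-$ pair. The other two are hadronic, with masses of 3.2 and 5.3 GeV and transverse momenta of 6.6 and 18.5 GeV [10, 15]. The rate agrees with the SM process $e^+e^-\to\gamma^*\nu\bar\nu$, which favours lower visible masses. Our signal has the same visible final state, namely a virtual photon.

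We do not subtract the background. The 95% CL Poisson limit on the number of selected signal events is then 7.75. If $m_-<3$ GeV, no event lies in the mass range populated by the signal, and the limit is 3.0.

We count only signal events in the fiducial region

$$
0.3\ \text{GeV}<\sqrt{q^2}<5\ \text{GeV},\qquad q_T>p_0=7\ \text{GeV},\qquad|\cos\vartheta|<0.8, \tag{5.1}
$$

where $\vartheta$ is the angle between $\mathbf q$ and the beam. These are our own cuts. They select central systems that are well separated from photon conversions, harder than the softest observed event and lighter than the heaviest one.

### 5.2 Visible mass

Let $f$ be the fraction of decays that pass the mass cut. For $m_-\le5$ GeV only the lower cut matters. Both $\mathcal R$ and $D$ are smaller everywhere below $\sqrt{q^2}=0.3$ GeV than anywhere above it. Replacing $\mathcal RD$ by a constant in eq. (3.3) therefore lowers $f$, so that

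$$
f\ge\left[1-(0.3\ \text{GeV}/m_-)^2\right]^{5/2}\qquad(m_-\le5\ \text{GeV}). \tag{5.2}
$$

For larger splittings, appendix C shows that

$$
m_\chi^2\,f\ge10\ \text{GeV}^2\qquad(m_->5\ \text{GeV}). \tag{5.3}
$$

### 5.3 Momentum and angle

We bound the acceptance $A$ of the other two cuts at fixed $q^2$. In the $\chi^*$ rest frame, the visible system has energy $\omega\ge\omega_0$ and momentum $\kappa\le\omega_0$, where $\omega_0=(m_{\chi^*}^2-m_\chi^2)/(2m_{\chi^*})$. Its laboratory momentum along the $\chi^*$ direction is $\gamma(\beta\omega+\kappa\zeta)$. By isotropy, $\zeta$ is uniform in $[-1,1]$.

The $\chi^*$ carries an energy of at least $m_Z/2$, so

$$
\gamma\omega_0\ge E_0\equiv\frac{m_Z}{4}\Big[1-\frac1{(1+\Delta_m)^2}\Big],\qquad\beta\ge\beta_0\equiv\sqrt{1-\frac{4m_{\chi^*}^2}{m_Z^2}} .
$$

For $p\le\beta_0E_0$, the momentum exceeds $p$ whenever $\zeta>p/E_0-\beta_0$. Hence

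$$
P(|\mathbf q|>p)\ge\frac12\Big(1+\beta_0-\frac p{E_0}\Big). \tag{5.4}
$$

Because the process has a spin-one intermediate state, the angular distribution at fixed $q^2$ and $|\mathbf q|$ has the general form

$$
\tfrac38(1+\cos^2\vartheta)\,\sigma_T+\tfrac34\sin^2\vartheta\,\sigma_L+\tfrac34\cos\vartheta\,\sigma_A,\qquad\sigma_{T},\sigma_L\ge0 .
$$

The last term drops out of symmetric cuts. The fraction of events with $|\cos\vartheta|<c$ is smallest for $\sigma_L=0$, where it equals $(3c+c^3)/4$. For any $c_0\le0.8$ with $p_0/\sqrt{1-c_0^2}\le\beta_0E_0$, we therefore have

$$
\begin{aligned}
A&\ge\int_0^{c_0}dc\,\frac34(1+c^2)\,P\Big(|\mathbf q|>\frac{p_0}{\sqrt{1-c^2}}\Big)\\
&\ge\frac{(1+\beta_0)(3c_0+c_0^3)}8-\frac{3p_0}{16E_0}\Big(3\arcsin c_0-c_0\sqrt{1-c_0^2}\Big).
\end{aligned}\tag{5.5}
$$

This bound does not depend on $q^2$, so it can be multiplied by $f$. For each interval of $\Delta_m$, we evaluate $E_0$ at the lower end, and $\beta_0$ at the upper end with $m_\chi=10$ GeV.

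### 5.4 Decay length and efficiency

When eq. (4.8) is inserted into eq. (3.4), both the couplings and $m_{A'}$ cancel. The resulting bound on the decay length is weakest at $m_\chi=2.5$ GeV and $\Delta_m=0.3$, where $\Gamma_{\chi^*}\ge2.6\times10^{-13}$ GeV and $\beta\gamma\le14.1$. The mean laboratory decay length is thus below 1.1 cm throughout the region (2.4). For $\Delta_m\ge0.4$ it is below 1.1 mm, well inside the beam pipe.

Let $\eta$ be the average probability that an event in the region (5.1) passes the ALEPH selection. It includes the trigger, the reconstruction, the hemisphere veto and all remaining cuts. We do not calculate $\eta$, but other LEP results indicate its size.

DELPHI obtained $\text{Br}(Z\to\nu N)\lesssim1.3\times10^{-6}$ for heavy neutral leptons $N$ with masses of 3.5–50 GeV, using $3.3\times10^6$ hadronic Z decays [16]. This limit corresponds to about six produced events. Since a 95% CL exclusion requires about three selected events or more, the efficiency was about one half or larger, including geometric losses. The LEP neutralino searches likewise reached branching ratios of a few times $10^{-6}$ [9]. These comparisons suggest $\eta\sim0.5$, although they involve different analyses and kinematics.

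## 6 Results

Collecting the bounds above, the expected number of fiducial events satisfies

$$
N_{\rm fid}\ge N_Z\,b\,A\,f\,\Big(\frac{m_\chi}{\text{GeV}}\Big)^2\Big(\frac{m_{A'}}{3m_\chi}\Big)^4 . \tag{6.1}
$$

Table 2 evaluates this for the least favourable dark photon mass, $m_{A'}=3m_\chi$.

| $\Delta_m$ | $E_0$ [GeV] | $\beta_0$ | $c_0$ | $A$ | $N_{\rm fid}$ (2.5 GeV) | $N_{\rm fid}$ (3 GeV) | $N_{\rm fid}$ (5 GeV) |
|---|---|---|---|---|---|---|---|
| 0.3–0.4 | 9.30 | 0.951 | 0.6 | 0.28 | 14 | 24 | 83 |
| 0.4–0.6 | 11.16 | 0.936 | 0.7 | 0.37 | 59 | 91 | 283 |
| 0.6–0.8 | 13.89 | 0.918 | 0.8 | 0.48 | 80 | 119 | 347 |
| 0.8–1 | 15.76 | 0.898 | 0.8 | 0.49 | 64 | 93 | 267 |

**Table 2.** Lower bounds on the acceptance and on the number of fiducial events in the ALEPH sample, for three values of $m_\chi$.

By eq. (5.2), the bound on $N_{\rm fid}$ grows with $m_\chi$ as long as $m_-\le5$ GeV. Larger values of $m_-$ occur only in the last three rows, where eq. (5.3) gives $N_{\rm fid}\ge108$. A parameter point is excluded if $\eta N_{\rm fid}$ exceeds the limit of section 5.1. There are two cases.

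- **$0.4\le\Delta_m\le1$.** For $m_\chi\ge3$ GeV we have $N_{\rm fid}\ge91$, against a limit of 7.75. For smaller masses $m_-<3$ GeV, and we have $N_{\rm fid}\ge59$ against a limit of 3.0. This part of the region (2.4) is excluded at 95% CL if $\eta\ge9\%$.
- **$0.3\le\Delta_m\le0.4$.** For $m_\chi\le5$ GeV we have $N_{\rm fid}\ge14$ against a limit of 3.0. For larger masses we have $N_{\rm fid}\ge83$ against a limit of at most 7.75. This part is excluded if $\eta\ge22\%$.

The first case contains the few-GeV window of ref. [2]. At $m_\chi=5$ GeV, where that work finds a gap even between future direct detection experiments, an efficiency of 3% suffices. Since we required only $\Omega h^2\le0.12$, the exclusion also applies if $\chi$ is a subcomponent of DM.

The search also gives a limit that does not rely on cosmology. Take $m_{A'}=3m_\chi$, $0.6\le\Delta_m\le1$ and $m_-\le5$ GeV within the region (2.4). Then $\sin^22\theta\ge8/9$, $A\ge0.48$ and $f\ge0.9$, and eq. (3.2) implies

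$$
\alpha'\epsilon^2<\frac{2.1\times10^{-6}}{\eta},\qquad\text{or}\qquad\epsilon<2.9\times10^{-3}\,\Big(\frac{0.5}{\alpha'}\Big)^{1/2}\Big(\frac{0.5}{\eta}\Big)^{1/2}. \tag{6.2}
$$

By eq. (3.4), the decays are still prompt at these couplings. For the benchmark $\alpha'=0.5$ and $\eta=0.5$, this improves on the electroweak precision limit by a factor of ten in $\epsilon$. For the same benchmark, eq. (4.8) requires $\epsilon\ge2.2\times10^{-3}\,m_\chi/\text{GeV}$, which is $0.011$ at 5 GeV.

We have not calculated higher-order corrections in $\alpha'$, which may be sizeable for $\alpha'=0.5$. For $\eta=0.5$, they would have to lower the yield by more than a factor of five to reopen any part of the window, and by a factor of 17 at $m_\chi=5$ GeV. Our bound on the yield is independent of $\alpha'$, so it applies equally at weak coupling, where these corrections are small.

## 7 Conclusions

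Thermal freeze-out of niDM implies a minimum rate for $Z\to\chi\chi^*$, given in eq. (4.9). It also forces the excited state to decay promptly. In the few-GeV window this amounts to more than 90 hard, central monojets in a data set in which three were seen. Unless ALEPH selected fewer than 9% of these events, the window is excluded by data published in 1994, without the need for FCC-ee. Changing $\alpha'$ or $\delta_y$ does not reopen it, and raising $m_{A'}$ within the range (2.4) strengthens the exclusion.

The efficiency is the one experimental input that we have left undetermined, and a simulation of the ALEPH selection would fix it. Our argument does not cover the sub-GeV window, the resonant regime $m_{A'}\approx2m_\chi$, freeze-out through the dark Higgs boson, or the Majorana regime $\Delta_m>2$, in which $\chi^*$ decays invisibly. The four LEP experiments together recorded about nine times as many Z decays as we have used. A dedicated analysis of these data could extend the search to $1<\Delta_m<2$ and to the smaller splittings usually considered for iDM.

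## A Standard Model inputs

**Equation of state.** For $x\ge20$ we need only $T\le0.5$ GeV. We use the following envelopes of the lattice equation of state of ref. [17]:

$$
g_*^{1/2}\equiv\frac{h_{\rm eff}}{\sqrt{g_{\rm eff}}}\Big(1+\frac13\frac{d\ln h_{\rm eff}}{d\ln T}\Big)\le9,\qquad h_{\rm eff}\le250\,\frac{T}{\text{GeV}}\quad\text{for }T\ge0.125\ \text{GeV}.
$$

**The ratio $\mathcal R$.** When Z exchange is included, a chiral SM fermion couples to the dark current with effective charge $Q+z(T_3-Q\sin^2\theta_w)/\cos^2\theta_w$, where $z=s/(m_Z^2-s)$. Summing over the leptons and five massless quarks gives

$$
\mathcal R=\tfrac{20}3+2.5\,z+3.1\,z^2 .
$$

QCD corrections add about 0.25. For $\sqrt s\le40$ GeV, the continuum thus satisfies $\mathcal R\le7.7$, while $\alpha(s)\le1/130$. Higher energies have $W<10^{-16}$ and are irrelevant even on the Z peak.

The charmonium resonances lie below the annihilation threshold. The $\Upsilon$ resonances have a total area $\int\mathcal R\,d\sqrt s=\sum9\pi\Gamma_{ee}/(2\alpha^2)\approx0.7$ GeV [13]. The thermal weights in eq. (4.7) are spread over about 0.6 GeV or more at these energies. The resonances therefore add at most about one unit to a local continuum of 6.6.

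We accordingly adopt $\alpha\mathcal R\le0.06$ and $\mathcal R\le8$ under smooth integrals. This averaging would fail for a very narrow dark photon lying on an $\Upsilon$ peak, which is why we leave out that case. The bound (4.8) is approximately inversely proportional to the values adopted for $\alpha\mathcal R$ and $g_*^{1/2}$.

## B Bounds on the thermal integrals

In the integrals of this appendix we set $m_\chi=1$, so that $m_+=2+\Delta_m$.

### B.1 Below the resonance

The function $(9-E^2)^{-2}$ is log-convex. On an interval $[E_1,E_2]$ it therefore obeys

$$
\frac1{(9-E^2)^2}\le\frac{e^{\ell\,(E-E_1)}}{(9-E_1^2)^2},\qquad\ell(E_1,E_2)=\frac2{E_2-E_1}\ln\frac{9-E_1^2}{9-E_2^2}. \tag{B.1}
$$

**Diagonal term.** With $u=E-2$ and $1+y\le e^y$,

$$
\tfrac12E^{11/2}\beta_\chi^3=\tfrac12E^{5/2}(E+2)^{3/2}u^{3/2}\le16\sqrt2\,u^{3/2}e^{13u/8}.
$$

For $u\le0.5$ we use $\ell(2,2.5)+13/8<4.1$. For $0.5\le u\le0.9$ we use $\ell(2,2.9)+13/8<6.4$, together with $\int_{20}^\infty x^{-1/2}e^{-ux}dx\le e^{-20u}/(\sqrt{20}\,u)$ and $\sqrt u\le1$. Extending both $u$ integrals to infinity gives

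$$
I_{\rm el}\le\frac{16\sqrt2}{25}\left[\Gamma(\tfrac52)\int_{20}^\infty\frac{dx}{\sqrt x\,(x-4.1)^{5/2}}+\frac{e^{-6.8}}{13.6\sqrt{20}}\right].
$$

The substitution $\xi^2=x/(x-k)$ yields

$$
\int_{20}^\infty\frac{dx}{\sqrt x\,(x-k)^{5/2}}=\frac{2(\xi_0-1)^2(\xi_0+2)}{3k^2},\qquad\xi_0=\sqrt{\frac{20}{20-k}},
$$

which equals $1.829\times10^{-3}$ for $k=4.1$. Hence $I_{\rm el}\le0.9051\,(2.432+0.019)\times10^{-3}<2.22\times10^{-3}$.

**Off-diagonal term.** With $v=E-m_+$ and $F\le\frac32(1-m_+^2/E^2)^{1/2}$,

$$
E^{11/2}F\le\frac3{\sqrt2}\,m_+^5\,\sqrt v\;e^{19v/(4m_+)}.
$$

Let $k\ge\ell(m_+,2.9)+19/(4m_+)$. The $v$ integral is at most $\Gamma(\frac32)(x-k)^{-3/2}$. In the remaining $x$ integral we bound the powers of $x$ and $x-k$ by their values at $x=20$, and obtain

$$
I_{\rm inel}\le\frac{1.88\,m_+^5}{(9-m_+^2)^2}\;\frac{e^{-20\Delta_m}}{\sqrt{20}\,(20-k)^{3/2}\,\Delta_m}. \tag{B.2}
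$$

For $\Delta_m=0.3$, 0.4 and 0.6 we may take $k=8.2$, 8.8 and 10.8, which gives the entries in table 1. For $\Delta_m\ge0.9$ the integral vanishes.

### B.2 The resonance region

For $E\ge2.9$, the weight $W$ is bounded by the decreasing function $E^{5/2}e^{-20(E-2)}/[\sqrt{20}\,(E-2)]$. This equals $5.42\times10^{-8}$ at $E=2.9$ and $7.19\times10^{-9}$ at $E=3$.

Let $t=s-m_{A'}^2$. Then $\pi S\le\Pi/(t^2+\Pi^2)$, where $\Pi$ is non-decreasing in $t$. Since $m_{A'}\ge3$ and $\mathcal R\ge2$ at the pole, we also have $\Pi\ge\Pi_0\equiv6\alpha\epsilon^2$. We distinguish three ranges.

- For $t<0$, the angle $\varphi=\arctan(\Pi/|t|)$ satisfies $d\varphi/dt=(\Pi-t\Pi')/(t^2+\Pi^2)\ge\pi S$. Hence $\int S\,dt\le\frac12$.
- For $0<t<1$ we have $E\ge3$. We use $\pi S\le\Pi_0/(t^2+\Pi_0^2)$ for $t<\Pi_0$, and $\pi S\le1/(2t)$ otherwise. Hence $\int S\,dt\le L\equiv\frac14+\frac1{2\pi}\ln(1/\Pi_0)$.
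- For $t>1$ we have $S\le1/(2\pi)$ and $s>10$. This range contributes less than $10^{-10}$ to $\int WS\,ds$.

The product $\epsilon^2L$ increases with $\epsilon$, and $L<1.87$ at $\epsilon=0.03$. Therefore

$$
\epsilon^2\int_{E>2.9}WS\,ds\le9\times10^{-4}\,(2.71+1.35+0.01)\times10^{-8}.
$$

Inserting this into eq. (4.5) with $m_\chi\ge2.5$ GeV gives a contribution to $\mathcal J$ below $2.8\times10^{-12}\ \text{GeV}^{-2}$.

## C The mass cut for large splittings

Let $5\ \text{GeV}<m_-\le10$ GeV and $\tau=(5\ \text{GeV}/m_-)^2$, so that $\frac14\le\tau<1$. Consider first the spectrum (3.3) with constant $\mathcal RD$. The fractions below and above the mass window then satisfy $p_{\rm lo}\le0.009\le0.036\,\tau$ and $p_{\rm hi}=(1-\tau)^{5/2}\le(1-\tau)^2$.

Now normalise $\mathcal RD$ to its value at 0.3 GeV, where $\mathcal R\ge1.88$. It is at most one below the window and at least one inside it. For $\Delta_m\le1$ we have $q^2\le m_+^2/9$ and $q^2\le m_{A'}^2/9$, so $D$ varies by less than a factor of 1.46. Above the window, the normalised weight is therefore on average at most $1.46\times8/1.88<6.3$. With $y=1-\tau$,

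$$
f\ge\frac{1-p_{\rm lo}-p_{\rm hi}}{1+5.3\,p_{\rm hi}}\ge\tau\,\frac{0.964+y}{1+5.3\,y^2}\ge0.4\,\tau .
$$

The last step holds because the concave function $0.964+y-0.4(1+5.3y^2)$ is positive at both $y=0$ and $y=\frac34$. Since $m_\chi^2\ge m_-^2=25\ \text{GeV}^2/\tau$, eq. (5.3) follows.
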